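\documentclass[12pt]{article}

\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\tr}{\mathrm{Tr}}
\newcommand{\di}{\mathrm{d}}
\newcommand{\eu}{\mathrm{e}}
\newcommand{\iu}{\mathrm{i}}

\title{A short proof of the universality\\ of the Hartree--Fock Hall conductivity\\ in a constant magnetic field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Cornean, Giacomelli, Monaco and Thorn proved that the Hartree--Fock equation of a homogeneous planar Fermi gas in a constant magnetic field $b$ is solvable at weak coupling, and that the solution issuing from $N$ filled Landau levels is a projection of density $Nb/2\pi$. Their argument is built on magnetic pseudo-differential calculus. We prove both theorems by elementary means. The first follows from factoring a free resolvent out of each side of the density matrix, and the second from an algebraic identity for two projections.

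No off-diagonal decay of the density matrix is used, so the interaction only has to be integrable. The coupling threshold for existence is independent of $b$, and for bounded occupation functions the solution is unique without any restriction on its size.
\end{abstract}

\tableofcontents

\section{Introduction and main results}

The purpose of this paper is to give a short, self-contained proof of the two main theorems of Cornean, Giacomelli, Monaco and Thorn \cite{CGMT} on weakly interacting fermions in a magnetic field. Besides basic operator theory and Banach's fixed point theorem, we only use the classical formulas for the free Landau operator recalled in Section~\ref{sec:prelim}.

\paragraph{The Landau operator and its symmetries.}
For $b\in\R$, the kinetic energy of one particle is the non-negative self-adjoint operator
\[
H_b=(-\iu\nabla-bA(x))^2,\qquad A(x)=\tfrac12(-x_2,x_1),
\]
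on $L^2(\R^2)$. It commutes with the \emph{magnetic translations}
\[
(\tau_y\psi)(x)=\eu^{\iu b\phi(x,y)}\psi(x-y),\qquad \phi(x,y)=\tfrac12(x_2y_1-x_1y_2).
\]
A bounded operator commuting with every $\tau_y$ will be called \emph{invariant}.

\paragraph{The self-consistency equation.}
As in \cite{CGMT}, a homogeneous state of the gas is described by a one-particle density matrix with kernel $\eu^{\iu b\phi(x,y)}F(x-y)$. The unknown $F$ lies in
\[
BC_H(\R^2)=\{F\colon\R^2\to\mathbb{C}\text{ bounded and continuous}\mid \overline{F(-x)}=F(x)\text{ for all }x\},
\]
a real Banach space under $\|\cdot\|_\infty$. The particles interact through a real, even potential $v\in L^1(\R^2)$. The direct and exchange terms add up to the mean field
\begin{equation}\label{eq:WF}
W_F=F(0)\int_{\R^2}v(y)\,\di y+Z_F,\qquad Z_F(x,y)=-\eu^{\iu b\phi(x,y)}\,v(x-y)\,F(x-y).
\end{equation}
Energy levels are occupied according to a smooth function $f\colon\R\to\R$ such that
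\begin{equation}\label{eq:f}
\sup_{t\ge0}\,(1+t)^n|f^{(k)}(t)|<\infty\qquad\text{for all }n,k\ge0,
\end{equation}
for instance the Fermi--Dirac distribution. At coupling $\lambda\in\R$, the Hartree--Fock equation reads
\begin{equation}\label{eq:fixed}
F=\Phi_\lambda(F),\qquad\text{where}\quad \Phi_\lambda(F)(x):=f(H_b+\lambda W_F)(x,0).
\end{equation}

\subsection{Main results}

The first theorem says that \eqref{eq:fixed} makes sense and can be solved at weak coupling.

\begin{theorem}\label{thm1}
Let $b\in\R$, and let $v$ and $f$ be as above.
\begin{enumerate}[label={\rm(\roman*)}]
\item For $F\in BC_H(\R^2)$ the mean field $W_F$ is bounded and self-adjoint. Hence, for all $\lambda\in\R$, the operator $H_b+\lambda W_F$ is self-adjoint on the domain of $H_b$ and bounded below.
\item For all such $F$ and $\lambda$, the operator $f(H_b+\lambda W_F)$ has a jointly continuous integral kernel, and $\Phi_\lambda(F)\in BC_H(\R^2)$.
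\item There are $\lambda_0,M>0$, depending only on $f$ and $\|v\|_1$, such that for $|\lambda|\le\lambda_0$ equation \eqref{eq:fixed} has exactly one solution $F_{b,\lambda}$ in
\[
\mathcal{B}_\lambda=\{F\in BC_H(\R^2)\mid 2|\lambda|\,\|v\|_1\|F\|_\infty\le1\}.
\]
This solution satisfies $\|F_{b,\lambda}\|_\infty\le M$.
\item If $f$ is bounded on $\R$, then $\lambda_0$ can be chosen so that \eqref{eq:fixed} has no other solution in $BC_H(\R^2)$.
\end{enumerate}
\end{theorem}

Parts (i)--(iii) contain \cite[Theorem~1.3]{CGMT}, where all moments of $|v|$ are assumed finite and $\lambda_0$ may depend on $b$. Any fixed ball lies in $\mathcal{B}_\lambda$ for small $\lambda$, so the uniqueness in balls obtained there is covered as well. Part (iv) is a by-product, and nothing else depends on it.

\begin{remark}
We keep the contraction scheme of \cite{CGMT}; see \cite{GH,Du} for earlier uses of such schemes in Hartree--Fock theory. The difficulty is to control the \emph{kernel} of $f(H_b+W)$ as a function of $W$. In \cite{CGMT} this is achieved through Gabor frames, magnetic versions of the Beals and Calder\'on--Vaillancourt theorems, the magnetic Moyal product, symbol estimates for resolvents and the Helffer--Sj\"ostrand formula. Those tools also show, under the moment assumption, that $F_{b,\lambda}$ is a Schwartz function. This extra property is not part of either main theorem, and we neither use nor prove it.

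Here we write $f(H_b+W)=RBR$, with $R=(H_b+1)^{-1}$ and an explicit bounded operator $B$, see \eqref{eq:factor}. In two dimensions the Green function is square integrable, so the kernel of $RBR$ is controlled by the \emph{operator norm} of $B$. Factorizations of this kind are a classical way to obtain bounded or continuous kernels \cite{Si,BGP}. Our point is that $B$ is visibly Lipschitz in $W$, and that this one estimate suffices for both theorems.
\end{remark}

The second theorem concerns zero temperature. Let $\chi_L$ be the indicator function of the disk $\Lambda_L=\{|x|<L\}$. The \emph{integrated density of states} of an orthogonal projection $P$ is
\[
\mathcal{I}(P)=\lim_{L\to\infty}|\Lambda_L|^{-1}\,\tr(\chi_LP\chi_L).
\]

\begin{theorem}\label{thm2}
Let $b>0$. Let $f=f_N\in C_0^\infty(\R)$ be real-valued, equal to $1$ in a neighborhood of $N$ of the Landau levels $(2n+1)b$, $n\ge0$, and equal to $0$ in a neighborhood of each remaining level. Then there is $\lambda_1\in(0,\lambda_0]$ such that, for $|\lambda|\le\lambda_1$:
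\begin{enumerate}[label={\rm(\roman*)}]
\item $P_{b,\lambda,N}:=f_N(H_b+\lambda W_{F_{b,\lambda}})$ is an orthogonal projection;
\item $\displaystyle \mathcal{I}(P_{b,\lambda,N})=P_{b,\lambda,N}(0,0)=\frac{Nb}{2\pi}$.
\end{enumerate}
\end{theorem}

This is \cite[Theorem~1.5]{CGMT}, with one threshold for both assertions. The proof given there follows \cite{CMM}: it intertwines the free and the interacting projections by a Kato--Nagy unitary, shows that this unitary is localized near the diagonal, and estimates a boundary term. We use instead the identity
\begin{equation}\label{eq:ASS}
(P-Q)-(P-Q)^3=[PQ,QP],
\end{equation}
which we take from the work of Avron, Seiler and Simon on the relative index of two projections \cite[Eq.~(2.8)]{ASS}. It shows that the densities of two nearby projections agree up to third order in their distance, so that the density is constant along Lipschitz paths.

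The threshold $\lambda_1$ is locally uniform in $b$ (Remark~\ref{rmk:uniform}). We may therefore differentiate at fixed small $\lambda$ and obtain
\[
2\pi\,\frac{\partial}{\partial b}\,\mathcal{I}(P_{b,\lambda,N})=N.
\]
Read through the St\v{r}eda formula \cite{St}, as in \cite{CGMT}, this says that a weak interaction leaves the quantized Hall conductivity unchanged. For quantization and universality in lattice models, without the Hartree--Fock approximation, see for example \cite{HM,GMP,MMMTW}.

\section{Preliminaries: the Landau operator and its bounded perturbations}\label{sec:prelim}

Scalar products are antilinear in the first entry, and $\|\cdot\|$ is the operator norm. The $\tau_y$ are unitary and strongly continuous in $y$. Since $\phi$ is bilinear and antisymmetric,
\begin{equation}\label{eq:group}
\tau_y^*\tau_x=\eu^{-\iu b\phi(x,y)}\,\tau_{x-y}.
\end{equation}
For $K\in L^1(\R^2)$, consider the twisted convolution
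\[
(\mathcal{C}_K\psi)(x)=\int_{\R^2}\eu^{\iu b\phi(x,y)}K(x-y)\,\psi(y)\,\di y.
\]
Young's inequality gives $\|\mathcal{C}_K\|\le\|K\|_1$. The operator $\mathcal{C}_K$ is self-adjoint if $\overline{K(-x)}=K(x)$. It is invariant, because $\phi(x,z)+\phi(x-z,y-z)=\phi(x,y)+\phi(y,z)$.

We quote two standard facts about $H_b$; see \cite{AHS,LT} and \cite[Section~2]{DS}.
\begin{enumerate}[label={\rm(L\arabic*)}]
\item\label{L1} (Mehler's formula.) For $t>0$ we have $\eu^{-tH_b}=\mathcal{C}_{h_t}$, where
\[
h_t(x)=\frac{b}{4\pi\sinh(bt)}\exp\Big(-\frac b4\coth(bt)\,|x|^2\Big).
\]
For $b=0$ this is to be read as $(4\pi t)^{-1}\eu^{-|x|^2/4t}$.
\item\label{L2} For $b>0$ the spectrum of $H_b$ is $\{(2n+1)b\mid n\ge0\}$. Each eigenprojection has a continuous kernel, equal to $b/2\pi$ on the diagonal.
\end{enumerate}
By \ref{L1}, for $E>0$ we have
\[
R_E:=(H_b+E)^{-1}=\mathcal{C}_{G_E},\qquad G_E:=\int_0^\infty\eu^{-Et}h_t\,\di t.
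\]
Since $\tanh s\le s\le\sinh s$ for $s\ge0$, the positive function $h_t$ is largest at $b=0$. So $G_E$ is dominated by the Green function of $-\Delta+E$. In particular it is integrable, and by Plancherel's theorem
\begin{equation}\label{eq:G}
\|G_E\|_2^2\le\frac1{(2\pi)^2}\int_{\R^2}\frac{\di\xi}{(|\xi|^2+E)^2}=\frac1{4\pi E}.
\end{equation}
As $G_E$ is real and even, the formula $R_E=\mathcal{C}_{G_E}$ can be written as
\begin{equation}\label{eq:eval}
(R_E\psi)(x)=\langle\tau_xG_E,\psi\rangle,\qquad\psi\in L^2(\R^2).
\end{equation}
We abbreviate $R=R_1$ and $G=G_1$. Other values of $E$ are needed only for Theorem~\ref{thm1}(iv).

Finally, let $W,W'$ be bounded and self-adjoint. Duhamel's formula gives
\[
\|\eu^{\iu s(H_b+W)}-\eu^{\iu s(H_b+W')}\|\le|s|\,\|W-W'\|,\qquad s\in\R.
\]
For a Schwartz function $g(t)=\int_\R\hat g(s)\eu^{\iu st}\,\di s$, integration yields the familiar bound
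\begin{equation}\label{eq:lip}
\|g(H_b+W)-g(H_b+W')\|\le\|W-W'\|\int_\R|s\,\hat g(s)|\,\di s.
\end{equation}

\section{Integral kernels and the trace per unit area}\label{sec:kernels}

We shall work in the space
\[
\A=\{RBR\mid B\text{ invariant}\},\qquad\|RBR\|_\A:=\|B\|.
\]
The norm is well defined because $R$ is injective and has dense range. The space $\A$ is closed under adjoints. Moreover $(RBR)(RB'R)=R(BR^2B')R$, where $R$ is invariant and $\|R\|\le1$. Hence $\A$ is an algebra, and
\begin{equation}\label{eq:submult}
\|ST\|_\A\le\|S\|_\A\|T\|_\A,\qquad S,T\in\A.
\end{equation}
The functional $\rho$ in the next lemma is the usual trace per unit area of the magnetic algebra, see e.g.\ \cite[Section~2.6]{DS}. On $\A$ its properties can be checked directly.

\begin{lemma}\label{lem:kernel}
Every $T\in\A$ has a jointly continuous integral kernel. Put $F_T(x)=T(x,0)$ and $\rho(T)=T(0,0)$. Then:
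\begin{enumerate}[label={\rm(\roman*)}]
\item $T(x,y)=\eu^{\iu b\phi(x,y)}F_T(x-y)$ and $F_{T^*}(x)=\overline{F_T(-x)}$;
\item $|\rho(T)|\le\|F_T\|_\infty\le\|T\|_\A/(4\pi)$;
\item $F_T\in L^2(\R^2)$, and for all $S\in\A$,
\[
\rho(ST)=\int_{\R^2}F_S(-y)\,F_T(y)\,\di y=\rho(TS).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Let $T=RBR$. Using \eqref{eq:eval} twice, we find
\[
(T\psi)(x)=\langle RB^*\tau_xG,\psi\rangle=\int_{\R^2}\overline{\langle\tau_yG,B^*\tau_xG\rangle}\,\psi(y)\,\di y.
\]
Thus $T$ has the kernel
\begin{equation}\label{eq:kernel}
T(x,y)=\langle\tau_xG,B\,\tau_yG\rangle,
\end{equation}
which is jointly continuous because $x\mapsto\tau_xG$ is continuous in $L^2(\R^2)$.

Commuting $\tau_y$ with $B$ and applying \eqref{eq:group} gives the first formula in (i). The second follows from it, since $T^*(x,0)=\overline{T(0,x)}$. Part (ii) follows from \eqref{eq:kernel} and \eqref{eq:G}.

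For (iii), note that $F_T=RBG\in L^2(\R^2)$ by \eqref{eq:eval} and \eqref{eq:kernel}. If $S=RB'R$, then
\[
\rho(ST)=\langle G,B'R^2BG\rangle=\langle F_{S^*},F_T\rangle=\int_{\R^2}F_S(-y)\,F_T(y)\,\di y.
\]
The substitution $y\mapsto-y$ exchanges the roles of $S$ and $T$.
\end{proof}

\section{The fixed-point equation}\label{sec:fixed}

\subsection{Dependence of the density matrix on the mean field}

The following proposition is the only estimate on the interacting operator that the two theorems of \cite{CGMT} require.

\begin{proposition}\label{prop:main}
Let $f$ satisfy \eqref{eq:f} and let $r>0$. There is $C_r>0$, depending only on $f$ and $r$, with the following property. If $W,W'$ are invariant, self-adjoint and of norm at most $r$, then $f(H_b+W)\in\A$ and
\[
\|f(H_b+W)\|_\A\le C_r,\qquad\|f(H_b+W)-f(H_b+W')\|_\A\le C_r\,\|W-W'\|.
\]
\end{proposition}

\begin{proof}
Let $H=H_b+W$. Since $H\ge-r$, we may multiply $f$ by a fixed smooth cutoff equal to $1$ on $[-r,\infty)$ and to $0$ on $(-\infty,-r-1]$. The functions $f_j(t)=(t+1)^jf(t)$, $j\ge0$, are then real Schwartz functions.

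The operator $f_j(H)$ maps into the domain of $H$, on which $H_b+1=(H+1)-W$. Therefore
\[
f_j(H)=R\,\big(f_{j+1}(H)-Wf_j(H)\big)=\big(f_{j+1}(H)-f_j(H)W\big)\,R,
\]
where the second expression is the adjoint of the first. Take the first expression for $j=0$, and insert into it the second one for $j=0$ and $j=1$. The result is
\begin{equation}\label{eq:factor}
f(H)=R\,\Big(f_2(H)-Wf_1(H)-f_1(H)W+Wf_0(H)W\Big)\,R.
\end{equation}
The middle factor is invariant, since $H$ and $W$ commute with all $\tau_y$. By the spectral theorem and \eqref{eq:lip}, each $f_j(H)$ is a bounded Lipschitz function of $W$ in operator norm, with constants depending only on $f$ and $r$. Hence so is the middle factor, for $\|W\|\le r$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm1}}

\begin{proof}[Proof of parts {\rm(i)--(iii)}]
(i) We have $Z_F=-\mathcal{C}_{vF}$. Since $v$ is real and even and $F\in BC_H(\R^2)$, this operator is self-adjoint and $F(0)$ is real. Thus $W_F$ is self-adjoint and invariant. It depends real-linearly on $F$, and
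\begin{equation}\label{eq:Wbound}
\|\lambda W_F\|\le a\,\|F\|_\infty,\qquad a:=2|\lambda|\,\|v\|_1.
\end{equation}
The assertions about $H_b+\lambda W_F$ hold for any bounded self-adjoint perturbation of $H_b$.

(ii) By Proposition~\ref{prop:main}, $f(H_b+\lambda W_F)$ is a self-adjoint element of $\A$. Now apply Lemma~\ref{lem:kernel}.

(iii) Put $M=C_1/(4\pi)$. On the closed set $\mathcal{B}_\lambda$ we have $\|\lambda W_F\|\le1$. So Proposition~\ref{prop:main}, Lemma~\ref{lem:kernel}(ii) and \eqref{eq:Wbound} give
\[
\|\Phi_\lambda(F)\|_\infty\le M,\qquad\|\Phi_\lambda(F)-\Phi_\lambda(F')\|_\infty\le aM\,\|F-F'\|_\infty,\qquad F,F'\in\mathcal{B}_\lambda.
\]
Choose $\lambda_0$ so that $aM\le1/2$ for $|\lambda|\le\lambda_0$. Then $\Phi_\lambda$ maps $\mathcal{B}_\lambda$ into itself and is a contraction there. It has a unique fixed point in $\mathcal{B}_\lambda$, whose norm is at most $M$.
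\end{proof}

\begin{proof}[Proof of part {\rm(iv)}]
If $f$ is bounded, then $m=\sup_{t\in\R}(1+t_+)^2|f(t)|$ is finite, where $t_+=\max\{t,0\}$. Let $F\in BC_H(\R^2)$ be any solution of \eqref{eq:fixed}, and set $W=\lambda W_F$, $H=H_b+W$ and $E=1+a\|F\|_\infty$.

The derivations of \eqref{eq:kernel} and \eqref{eq:factor} apply without change to $R_E$, $G_E$ and $f_j(t)=(t+E)^jf(t)$. We have $\|W\|\le E$, so $0\le t+E\le E(1+t_+)$ on the spectrum of $H$. Hence $\|f_j(H)\|\le mE^j$ for $j=0,1,2$, and the middle factor in \eqref{eq:factor} has norm at most $4mE^2$. By \eqref{eq:G},
\[
\|F\|_\infty\le4mE^2\,\|G_E\|_2^2\le\frac m\pi\,\big(1+a\|F\|_\infty\big).
\]
Decrease $\lambda_0$ so that $am/\pi\le1/2$. The last inequality then gives $a\|F\|_\infty\le1$. Thus $F\in\mathcal{B}_\lambda$, and $F=F_{b,\lambda}$ by (iii).
\end{proof}

\section{Quantization of the density at zero temperature}\label{sec:zero}

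We first compare the densities of two arbitrary projections in $\A$.

\begin{proposition}\label{prop:cubic}
If $P,Q\in\A$ are projections, then
\[
|\rho(P)-\rho(Q)|\le\frac1{4\pi}\,\|P-Q\|_\A^3.
\]
\end{proposition}

\begin{proof}
Expanding with $P^2=P$ and $Q^2=Q$ gives $(P-Q)^3=P-Q-PQP+QPQ$, which is \eqref{eq:ASS}. By Lemma~\ref{lem:kernel}(iii), $\rho$ vanishes on the commutator $[PQ,QP]$. Hence $\rho(P)-\rho(Q)=\rho\big((P-Q)^3\big)$, and the claim follows from Lemma~\ref{lem:kernel}(ii) and \eqref{eq:submult}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm2}}

\begin{proof}
Since $f_N$ has compact support, there is a single $\delta>0$ such that $f_N$ is constant, with value $0$ or $1$, on the closed $\delta$-neighborhood of each Landau level. Choose $\lambda_1\in(0,\lambda_0]$ with $2\lambda_1\|v\|_1M\le\delta$. Fix $|\lambda|\le\lambda_1$, and put
\[
W=\lambda W_{F_{b,\lambda}},\qquad P_s=f_N(H_b+sW),\quad 0\le s\le1.
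\]

(i) By \eqref{eq:Wbound} we have $\|W\|\le\delta$, so every point of the spectrum of $H_b+sW$ is within distance $\delta$ of a Landau level. There $f_N$ takes only the values $0$ and $1$. Thus every $P_s$, and in particular $P_1=P_{b,\lambda,N}$, is an orthogonal projection.

(ii) By Proposition~\ref{prop:main}, $s\mapsto P_s$ is a Lipschitz path in $\A$. Proposition~\ref{prop:cubic} then gives a constant $C$ such that
\[
|\rho(P_s)-\rho(P_t)|\le C\,|s-t|^3,\qquad s,t\in[0,1].
\]
So $s\mapsto\rho(P_s)$ has derivative zero everywhere, and by \ref{L2},
\[
P_1(0,0)=\rho(P_1)=\rho(P_0)=\frac{Nb}{2\pi}.
\]
Finally, $\tr(\chi_LP_1\chi_L)$ is the squared Hilbert--Schmidt norm of $\chi_LP_1$. By parts (i) and (iii) of Lemma~\ref{lem:kernel}, it equals
\[
\int_{\Lambda_L}\di x\int_{\R^2}\di y\,|F_{P_1}(x-y)|^2=|\Lambda_L|\,\rho(P_1^2)=|\Lambda_L|\,\rho(P_1).
\]
Therefore\footnote{In \cite{CGMT} the integrated density of states is written with $\tr(\chi_LP_1)$. This is the same number by cyclicity, because $\chi_LP_1$ is trace class. Indeed, write $P_1=RBR$ and insert a weight, as is done there: $\chi_LP_1=(\chi_LRw)(w^{-1}BR)$ with $w(x)=1+|x|^2$. The first factor is Hilbert--Schmidt since $wG\in L^2(\R^2)$, by comparison with the free Green function. So is the second, whose kernel is $w(x)^{-1}(\tau_yBG)(x)$.}
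$\mathcal{I}(P_1)=\rho(P_1)=Nb/(2\pi)$.
\end{proof}

\begin{remark}\label{rmk:uniform}
Keep $f_N$ fixed and let $b'$ vary near $b$. Only finitely many Landau levels come near the support of $f_N$, and they depend continuously on the field. Hence, for $b'$ close enough to $b$, the function $f_N$ selects the same $N$ levels and the proof applies with $\delta/2$ in place of $\delta$. Since $\lambda_0$ and $M$ do not depend on the field, one value of $\lambda_1$ serves for all these $b'$.
\end{remark}

\end{document}
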